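# Symbolic Computation of Lax Pairs of Partial Difference Equations without Consistency Around the Cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgman, Hereman, Quispel, and van der Kamp compute a Lax pair for a system of partial difference equations (PΔEs) that is consistent around the cube and can be linearized by a fractional substitution. We give an algorithm that needs neither assumption and misses no pair in its class. It applies to birational systems on a quadrilateral, with any number of components and with edge equations. Given a bound on the dimension of the holonomy algebra, it lists all rational Lax pairs with simple holonomy, fixed singularities, and a non-removable spectral parameter, or proves that none exists. No degree and no spectral curve is prescribed. We also show that a system with $r$ free components per edge has at most $r$ such pairs, whatever their size. For Hietarinta's systems A-2, B-2, C-3, and C-4, the known $3\times3$ pair is the only one.

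## 1 Introduction

Since the work of Lax [14], a nonlinear equation has been regarded as integrable if it is the compatibility condition of two linear problems with a spectral parameter. Verifying a proposed pair is routine. Finding one, or showing that there is none, is much harder.

For scalar PΔEs that are consistent around the cube (CAC), Nijhoff [16] and Bobenko and Suris [2] showed how to read off a Lax pair from the side faces of the cube. Bridgman, Hereman, Quispel, and van der Kamp [4] extended this method to systems with edge equations and obtained $3\times3$ pairs for the systems of Hietarinta [11]. Bridgman and Hereman [3] later related these to the $4\times4$ pairs of [21]. The method needs a consistent cube, which is not known for every system with a Lax pair [7]. It may return a fake or weak pair [6, 12], and it says nothing about other pairs.

Without CAC one relies on an ansatz. Hay [9] classified a class of $2\times2$ pairs with separable entries. Habibullin, Khakimova, and Poptsova [8] search for invariant manifolds of the linearized equation. For differential equations there is the prolongation method [20]. Igonin [13], following Marvan [15] and Sakovich [18], gave gauge invariants for testing a given semi-discrete pair. To our knowledge, no earlier method decides whether a system of PΔEs has a Lax pair when the degrees and the spectral curve are unknown.

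We show that the system itself bounds these unknowns. The results are stated in Section 2, and the bounds are derived in Section 3. Section 4 turns them into an algorithm. In Section 5 we bound the number of Lax pairs and treat the Hietarinta systems.

Our "cycles" generalize the gauge-covariant derivatives of [13, 15, 18]. Playing horizontal and vertical loops against each other is suggested by the theory of lattices in products of trees [5]. The use of central polynomials is standard in ring theory [17].

## 2 Systems of partial difference equations

### 2.1 Systems defined on a quadrilateral

The field $x$ takes values in an irreducible complex variety $X$ of dimension $n$. Its shifts are $x_1$, $x_2$, and $x_{12}$. The admissible edges in direction $i$ form an irreducible variety $E_i$ of dimension $n+r_i$, with source and target maps to $X$. Usually $E_i\subset X\times X$ is given by the edge equations, and $r_i$ counts the free components of $x_i$. The admissible squares also form an irreducible variety. We assume the following.

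- **(A1)** The source and target maps are dominant, with irreducible generic fibres.
- **(A2)** At each of the four corners, the map from squares to pairs of edges meeting at that corner is birational.
- **(A3)** For some $\ell_0\ge1$, two generic points of $X$ can be joined by $\ell_0$ forward steps in direction 1, and also in direction 2.

Every irreducible multi-affine scalar equation involving all four vertices qualifies, with $n=r_1=r_2=\ell_0=1$. After shrinking the varieties, we may assume that they are smooth and that the maps in (A1) are smooth with irreducible fibres.

Fix a countable algebraically closed field $F\subset\mathbb C$ over which all data are defined. A point is *generic* if it lies in no proper subvariety defined over $F$. Any two generic points of an irreducible variety are conjugate under $\mathrm{Aut}(\mathbb C/F)$.

A *path* is a sequence of consecutive generic edges in one direction, each traversed forward or backward. The edges need not be independent. We write $|\gamma|$ for the length and concatenate from left to right. A *loop* is a closed path.

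The paths from $x$ with a given pattern of orientations lie in one smooth irreducible variety. Hence a linear relation between rational functions that holds for a Zariski dense set of them holds for all. We call this *continuity*. A *variation* $u$ of a path consists of tangent vectors to its edges that agree at common vertices. Its value at the initial vertex is $\partial u$.

### 2.2 Lax pairs and their holonomy

The spectral parameter $k$ ranges over an irreducible algebraic curve $\Gamma$ with function field $K$. A *Lax pair* consists of invertible $N\times N$ matrices $L$ and $M$, rational on $E_1\times\Gamma$ and $E_2\times\Gamma$, such that on solutions

$$L_2M=(\text{scalar})\,M_1L. \tag{1}$$

Thus the possibly irrational scalar factors of [4] play no role.

Let $\rho(\gamma)$ be the product of Lax matrices and inverses that transports the auxiliary vector along $\gamma$. Let $T(\gamma)$ be conjugation by $\rho(\gamma)$ on $\mathfrak{sl}_N(K)$. Put

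$$\theta(\gamma,u)=\text{traceless part of }\rho(\gamma)^{-1}\,d\rho(\gamma)(u). \tag{2}$$

For a concatenation,

$$\theta(\beta\gamma,(u',u))=\theta(\beta,u')+T(\beta)^{-1}\theta(\gamma,u). \tag{3}$$

A *chain* $\zeta$ at $x$ is a formal sum of pairs $(\gamma,u)$, where $\gamma$ starts at $x$ and $u$ vanishes at the final vertex. Extend $\partial$ and $\theta$ additively. A *cycle* is a chain with $\partial\zeta=0$.

Let $\mathfrak a_i^\ell(x)$ be the complex vector space of all $\theta(\zeta)$, where $\zeta$ is a cycle of paths of length at most $\ell$ in direction $i$. Put $\mathfrak a_i(x)=\bigcup_\ell\mathfrak a_i^\ell(x)$. We fix a generic base point $o$ and omit the argument when $x=o$.

**Definition.** A Lax pair is *essential* if the following hold for $i=1,2$.

- **(E1)** *Fixed singularities.* For every $m$, the $T(\gamma)$ of the loops at $o$ in direction $i$ with $|\gamma|\le m$ span a finite-dimensional space over $\mathbb C$.
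- **(E2)** *Simple holonomy.* The spaces $K\mathfrak a_1$ and $K\mathfrak a_2$ are the same absolutely simple Lie algebra $\mathfrak g$.
- **(E3)** *Non-removable parameter.* The space $\mathfrak a_i$ is infinite-dimensional over $\mathbb C$.

We write $d=\dim_K\mathfrak g$, so $d\le N^2-1$. Condition (E1) holds, for instance, if $L$ and $M$ are polynomial in $k$ and the zeros in $k$ of their determinants do not depend on the fields.

By Lemma 1 below, an edge $e$ from $x$ to $x'$ gives an isomorphism $T(e):\mathfrak g(x)\to\mathfrak g(x')$. In a rational basis these maps form the $d\times d$ *adjoint pair* $(A,B)$. It satisfies $A_2B=B_1A$ with no scalar factor. We shall see that (E3) says exactly that $k$ can be gauged away from neither $A$ nor $B$.

Two essential pairs are *equivalent* if their adjoint pairs are gauge equivalent over a curve covering both spectral curves. This identifies pairs that differ by a gauge transformation, by scalar factors, by a change of parameter, or by the choice of representation of $\mathfrak g$.

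### 2.3 Statement of the results

All systems satisfy (A1)–(A3). In Theorem 1, their coefficients lie in an explicitly given finitely generated extension of $\mathbb Q$.

**Theorem 1.** *There is an algorithm that, given a system and an integer $d_0$, returns a finite list of essential Lax pairs with $d\le d_0$ such that every essential pair with $d\le d_0$ is equivalent to one in the list. In particular, the existence of such a pair is decidable.*

The choice $d_0=N^2-1$ covers all essential $N\times N$ pairs.

**Theorem 2.** *A system has at most $\min(r_1,r_2)$ inequivalent essential Lax pairs, counting all sizes and all spectral curves. The bound is attained for every value of $r_1=r_2$.*

**Theorem 3.** *Let the constants $\delta,\delta_1,\delta_2$ be arbitrary, and let the lattice parameters $p,q$ be algebraically independent over the field these constants generate. Then each of the systems A-2, B-2, C-3, and C-4 has exactly one essential Lax pair up to equivalence, namely the $3\times3$ pair of [4]. In particular, none has an essential $2\times2$ pair.*

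## 3 Computation of Lax pairs from the linearized system

### 3.1 Variations of paths and rectangles

In the direction under consideration, fix a generic forward path $\kappa$ of length $\ell_0$ from $o$. By (A3), the map to the two end points is a submersion at $\kappa$. So there is a linear map $\sigma$, from tangent vectors at $o$ to variations of $\kappa$ vanishing at the final vertex, with $\partial\sigma=\mathrm{id}$. Put

$$\hat\theta(\gamma,u)=\theta(\gamma,u)-\theta(\kappa,\sigma\partial u).$$

This is the value of $\theta$ on a cycle, and $\hat\theta(\zeta)=\theta(\zeta)$ for every cycle $\zeta$.

**Lemma 1.** *Assume (E1).*

*(a) If $\beta$ is a path in direction $i$ from $x$ to $x'$, then $T(\beta)\mathfrak a_i^\ell(x)\subset\mathfrak a_i^{\ell+|\beta|}(x')$.*

*(b) The space $\operatorname{ad}\mathfrak a_i^\ell$ lies in the complex span of the $T(\gamma)$, where $\gamma$ is a loop in direction $i$ with $|\gamma|\le2\ell+2\ell_0$. Hence $\mathfrak a_i^\ell$ is finite-dimensional and $\mathfrak a_i$ is a Lie algebra.*

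*(c) The space $\mathfrak a_i^\ell(x)$ is unchanged if one uses only paths from $x$ that are generic over a prescribed countable field.*

*(d) If $d_i=\dim_KK\mathfrak a_i$, then $K\mathfrak a_i=K\mathfrak a_i^{n+d_i}$. If $\mathfrak a_i$ is infinite-dimensional, then $\dim_{\mathbb C}\mathfrak a_i^\ell\ge\ell-n$.*

*Proof.* (a) Prefix $\beta^{-1}$ to every path of a cycle, extending the variation over $\beta^{-1}$ linearly in $\partial u$. The result is a cycle at $x'$, and the first terms in (3) sum to zero.

(b) Given $(\gamma,u)$, choose analytic families $\gamma_s$ and $\kappa_s$ with velocities $u$ and $\sigma\partial u$, a common initial vertex, and fixed final vertices. This is possible by the submersion property. Their edges are generic for all but countably many $s$. Along the loops $\kappa\kappa_s^{-1}\gamma_s\gamma^{-1}$, the derivative of $T$ at $s=0$ is $\operatorname{ad}\hat\theta(\gamma,u)$. Now use (E1) and (a).

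(c) Let $V^\ell(x)$ be the space of all $(\partial\zeta,\theta(\zeta))$ for chains of length at most $\ell$. It is finite-dimensional by (b). By continuity, any dense set of paths spans it.

(d) By (3), $V^{\ell+1}(x)$ is spanned by the pairs $(\partial u,\theta(e,u)+T(e)^{-1}\eta)$. Here $e$ is a step from $x$ to some $x'$, $u$ is a variation of $e$, and $(u(x'),\eta)\in V^\ell(x')$. So the sequence $V^\ell$ is constant once two consecutive terms agree. This gives the second claim.

Put $\bar V^\ell=V^\ell+(0\oplus K\mathfrak a_i^\ell)$. The same rule applied to $\bar V^\ell$ gives a space between $V^{\ell+1}$ and $\bar V^{\ell+1}$, so $\bar V^\ell$ determines $\bar V^{\ell+1}$. Each strict inclusion raises either $\dim_KK\mathfrak a_i^\ell$ or the dimension of the first projection. This happens at most $n+d_i$ times. ∎

The proof of (b) shows that cycles are velocities of loops. Hence the spaces $\mathfrak a_i^\ell$ are gauge covariant, and for the adjoint pair they become $\operatorname{ad}\mathfrak a_i^\ell$. In particular, the adjoint of an essential pair is essential and equivalent to it.

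Let $w$ be a vertical path from $x$ to $x'$. Let $\gamma$ be a horizontal path from $x$, generic over $F(w)$. By (A2), they span a unique rectangle of generic squares, with top side $\gamma'$ and far side $w'$.

Vary $\gamma$ by $u$ and keep $w'$ fixed. By (A2) again, the linearized system determines a variation $u'$ of $\gamma'$ and a variation $D_w(\gamma,u)$ of $w$. The rational map $D_w$ is computed from the system alone. For a chain $\zeta$, let $\zeta'$ be the sum of the corresponding $(\gamma',u')$.

**Lemma 2.** *Assume (E1). If $\zeta$ is a horizontal cycle with $D_w\zeta=0$, then $\zeta'$ is a cycle and*

$$T(w)\theta(\zeta)=\theta(\zeta'). \tag{4}$$

*Consequently, for every $\ell$, the subspace $\{\eta\in\mathfrak a_1^\ell(x):T(w)\eta\in\mathfrak a_1^\ell(x')\}$ has codimension at most $r_2|w|$. The same holds with the directions interchanged.*

*Proof.* By (1), $\rho(\gamma')\rho(w)$ is proportional to $\rho(w')\rho(\gamma)$. Differentiation gives

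$$\theta(\gamma,u)=T(w)^{-1}\theta(\gamma',u')+\theta(w,D_w(\gamma,u)).$$

Sum over $\zeta$. The variation $D_w\zeta$ equals $\partial\zeta$ at $x$ and $\partial\zeta'$ at $x'$, which proves the first claim. The variations of $w$ that vanish at $x$ form a space of dimension $r_2|w|$. With Lemma 1(c), this proves the second. ∎

The point of Lemma 2 is that the codimension does not depend on $\ell$.

**Example 1:** For the equation $H_1$ of [1], $(x-x_{12})(x_1-x_2)=p-q$, one has

$$L=\begin{bmatrix}x&p-k-xx_1\\1&-x_1\end{bmatrix},\qquad 
\theta(e,\partial_x)=\frac1{k-p}\begin{bmatrix}-x_1&x_1^2\\-1&x_1\end{bmatrix}.$$

Differences for various $x_1$ give all traceless upper triangular matrices divided by $k-p$. These generate an infinite-dimensional Lie algebra. Since $L$ is not triangular, Lemma 1(a) gives $K\mathfrak a_1=\mathfrak{sl}_2(K)$. The same holds for $M$, so the pair is essential.

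With $x_1$ and $x_{12}$ fixed, the linearized equation gives $dx_2=(x_1-x_2)^2\,dx/(p-q)$. For three values of $x_2$, these expressions span the quadratic polynomials in $x_1$. Thus $\theta$ is a linear combination of solutions of the linearized equation. Lemma 6 shows that this is true in general.

### 3.2 Determination of the spectral curve

Fix $d_0$ and consider pairs with $d\le d_0$. A number is *bounded* if it does not exceed a quantity computable from the system and $d_0$. A variety, constructible set, or rational map is *bounded* if it is described by a bounded number of polynomials of bounded degree in a bounded number of variables. The coefficients are arbitrary complex numbers.

We use two standard facts of effective elimination theory [10, 19]. First-order constructions of bounded length, Zariski closures, and irreducible components preserve boundedness. A rational map with bounded graph is bounded.

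Let $\mathcal A_i^m\subset\operatorname{End}_K\mathfrak g$ be the complex span of the $T(\gamma)$ for loops at $o$ in direction $i$ with $|\gamma|\le m$. The union $\mathcal A_i$ is an algebra that preserves $\mathfrak a_i$. Let $R_i\subset K$ be the ring of scalars in $\mathcal A_i$, and let $K_i$ be its field of fractions.

**Lemma 3.** *Assume (E1) and (E2).*

*(a) The space $K_i\mathfrak a_i$ has dimension $d$ over $K_i$, and $K_i\mathcal A_i$ is its full endomorphism algebra.*

*(b) If (E3) holds, then $R_i$ contains a nonconstant $c_i\in\mathcal A_i^b$ with $b$ bounded. Moreover $K_1=K_2$, and loops in either direction preserve both spaces $K_i\mathfrak a_i$.*

*Proof.* The adjoint representation of $\mathfrak g$ is absolutely irreducible. By Burnside's theorem and Lemma 1, $\operatorname{End}_K\mathfrak g$ has a basis $a_1,\dots,a_{d^2}\in\mathcal A_i$ made of products of at most $d^2$ elements of $\operatorname{ad}\mathfrak a_i^{n+d}$.

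By a theorem of Razmyslov [17], there is a multilinear polynomial $f(X_1,\dots,X_{d^2};Y_1,\dots,Y_s)$ over $\mathbb Z$, alternating in the $X_j$, whose values on $d\times d$ matrices are scalar and not all zero. Such an $f$ can be found by search, so its degree is bounded. Choose the $Y$'s among the $a_j$ so that $f(a_1,\dots,a_{d^2};Y)\ne0$. The coordinates of any $a\in\mathcal A_i$ in this basis are

$$\frac{f(a_1,\dots,a_{j-1},a,a_{j+1},\dots,a_{d^2};Y)}{f(a_1,\dots,a_{d^2};Y)}. \tag{5}$$

Numerator and denominator lie in $R_i$. Hence $K_i\mathcal A_i=\bigoplus_jK_ia_j$. In this space, independence over $K_i$ implies independence over $K$. Applying this to $\operatorname{ad}\mathfrak a_i$ proves (a).

Under (E3), $\operatorname{ad}\mathfrak a_i^{n+d^2+1}$ has complex dimension greater than $d^2$. One of its elements therefore has a nonconstant coordinate (5). Either the numerator or the denominator serves as $c_i$.

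A subspace of finite codimension in $\mathfrak a_1$ meets $\mathbb C[c_1]\eta$ nontrivially for every nonzero $\eta\in\mathfrak a_1$. So it spans $K_1\mathfrak a_1$ over $K_1$. By Lemma 2, vertical loops therefore preserve $K_1\mathfrak a_1$. The scalars in $\mathcal A_2$ then lie in $K_1$, so $K_2\subset K_1$. The rest follows by symmetry. ∎

If $\mathfrak a_i$ is finite-dimensional, then $R_i=\mathbb C$, and (a) gives $\dim_{\mathbb C}\mathfrak a_i=d$. In a basis of $\mathfrak a_i(x)$, the adjoint matrix in direction $i$ is then independent of $k$. Conversely, a matrix independent of $k$ has finite-dimensional $\mathfrak a_i$. This justifies the name of (E3).

For the rest of this section the pair is essential. Put $K_0=K_1=K_2$, and let $\Gamma_0$ be the smooth projective curve with function field $K_0$.

**Lemma 4.** *For every horizontal loop $\gamma$, the trace of $T(\gamma)$ on $\mathfrak g$ has at most $r_1|\gamma|$ poles on $\Gamma_0$, counted with multiplicity.*

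*Proof.* Let $T=T(\gamma)$ and $H=K_0\mathfrak a_2$. Regard $H$ as a $\mathbb C[t]$-module with $t$ acting as $T$, and put $\mathcal H=H\otimes_{\mathbb C[t]}\mathbb C(t)$.

Take $V=\mathfrak a_2^m$. The natural map $(V+TV)\otimes_{\mathbb C}\mathbb C(t)\to\mathcal H$ kills the elements $\eta\otimes t-T\eta\otimes1$ with $\eta\in V$. These span a subspace of dimension $\dim V$. By Lemma 2, the image has dimension at most

$$\dim(V+TV)-\dim V\le r_1|\gamma|.$$

Since $m$ is arbitrary, the $\mathbb C(t)$-span of $\mathfrak a_2$ in $\mathcal H$ has dimension at most $r_1|\gamma|$. Nonzero elements of $R_2$ act injectively on this span, hence bijectively. The span is therefore stable under $K_0$ and equals $\mathcal H$.

The composition factors of $H$ over $K_0[T]$ are fields $K_0(\lambda)$, with $T$ acting as $\lambda$. Localization is exact. A factor with nonconstant $\lambda$ contributes $[K_0(\lambda):\mathbb C(\lambda)]$ to $\dim\mathcal H$. This is the number of poles of $\lambda$, and it bounds the number of poles of the trace of $\lambda$ on $\Gamma_0$. Summing over the factors completes the proof. ∎

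Fix a $K$-basis of $\mathfrak g$ of the form $\xi_j=\hat\theta(\gamma_j,u_j)$, with horizontal paths of length $|\gamma_j|\le n+d$.

**Lemma 5.** *For bounded $\ell$, the dimension of $\mathfrak a_1^\ell$ is bounded. The coordinates of its elements in the basis $\xi_j$ have bounded degree on $\Gamma_0$.*

*Proof.* We may assume $\ell\ge n+d+\ell_0$. By Lemma 1(b), the Killing product of two elements of $\mathfrak a_1^\ell$ is a linear combination of traces of loops of length at most $m=4\ell+4\ell_0$.

These loops lie in a bounded number $\nu$ of irreducible varieties, whose generic points are again loops. On each variety the traces span a finite-dimensional space, by (E1). So a generic trace has the largest pole order at every point of $\Gamma_0$.

By Lemma 4, the poles of all the Killing products are therefore bounded by one divisor of degree at most $\nu r_1m$. Such functions form a space of dimension at most $\nu r_1m+1$. An element of $\mathfrak g$ is recovered from its Killing products with the $\xi_j$ by Cramer's rule. ∎

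### 3.3 Determination of the dependence on the fields

**Lemma 6.** *For bounded $\ell$, there are a bounded number of vertical loops $w_1,\dots,w_h$ at $o$, of bounded length, and a $\mathbb C$-linear map $\Lambda$ such that*

$$\hat\theta(\gamma,u)=\Lambda\big(\partial u,\,D_{w_1}(\gamma,u),\dots,D_{w_h}(\gamma,u)\big) \tag{6}$$

*for all horizontal paths $\gamma$ from $o$ with $|\gamma|\le\ell$ that are generic over $F(w_1,\dots,w_h)$.*

*Proof.* Let $h=\dim\mathfrak a_1^\ell$, which is bounded by Lemma 5. For a vertical loop $w$, put

$$J(w)=\{\eta\in\mathfrak a_1^\ell:T(w)\eta\in\mathfrak a_1^\ell\}.$$

Suppose $\eta\in J(w)$ whenever $|w|\le bh$. Then $\eta,c_2\eta,\dots,c_2^h\eta$ all lie in $\mathfrak a_1^\ell$, so they are dependent over $\mathbb C$. Since $c_2$ is nonconstant, $\eta=0$. Hence some $h$ of these subspaces, $J(w_1),\dots,J(w_h)$, already have zero intersection.

If a chain satisfies $\partial\zeta=0$ and $D_{w_j}\zeta=0$ for all $j$, then $\theta(\zeta)$ lies in every $J(w_j)$ by (4). Thus $\hat\theta(\zeta)=0$, and $\hat\theta$ factors linearly as in (6). ∎

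**Proposition 7.** *Every essential pair with $d\le d_0$ is equivalent to an essential $d\times d$ pair whose curve and matrices are bounded. Moreover, the equivalence class is determined by $K_0$ and the matrices $T(\gamma)$ of the loops at $o$ in one direction, up to simultaneous conjugation.*

*Proof.* We use horizontal loops. The vertical case is symmetric.

*Step 1: the curve.* Put $\ell=3\ell_0+1+n+d$. Take the coordinates, in the basis $\xi_j$, of a complex basis of $\mathfrak a_1^\ell$. They are not all constant, because $\dim\mathfrak a_1^\ell>d$. By Lemma 5, they map $\Gamma_0$ dominantly to a bounded affine curve $\Gamma'$.

*Step 2: short loops.* By (6), $\hat\theta$ is a bounded rational map, with values in $\mathfrak a_1^\ell$, on paths of length at most $\ell$. It is regular at every path. Let $\gamma$ be a loop with $|\gamma|\le2\ell_0+1$, and let $u$ be any variation of $\gamma$ with final value $\partial u_j$. By (3),

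$$T(\gamma)^{-1}\xi_j=\hat\theta(\gamma\gamma_j,(u,u_j))-\hat\theta(\gamma\kappa,(u,\sigma\partial u_j)).$$

So the matrix $T(\gamma)$ is defined over $\Gamma'$, and one bounded formula gives it for all such loops.

*Step 3: the matrix $A$.* In the variety of forward paths of length $\ell_0$ from $o$, choose an irreducible $n$-dimensional subvariety $X'$ through $\kappa$ on which the final vertex map is étale at $\kappa$. A component of a linear section will do, so $X'$ is bounded.

A sufficiently general $x$ is the end point of a bounded number of members $\kappa_1,\dots,\kappa_\mu$ of $X'$. Their edges are generic because those of $\kappa$ are. Choose a polynomial $\chi$ of degree less than $\mu$ with values $1,0,\dots,0$ on one such fibre. As in the proof of Hilbert's Theorem 90, put

$$\Phi(x)=\sum_j\chi(\kappa_j)\,T(\kappa_j):\ \mathfrak g\to\mathfrak g(x).$$

This sum is symmetric in the $\kappa_j$, hence rational in $x$. It is invertible at the chosen fibre, hence generically. We use $\Phi(x)\xi_j$ as the basis of $\mathfrak g(x)$.

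Let $e$ be a general edge from $x$ to $x'$, and let the $\kappa'_j$ be the members of $X'$ ending at $x'$. Then

$$A(e)=\Big(\sum_j\chi(\kappa'_j)\,T(\kappa'_j{\kappa'_1}^{-1})\Big)^{-1}\sum_j\chi(\kappa_j)\,T(\kappa_j\,e\,{\kappa'_1}^{-1}). \tag{7}$$

Only loops from Step 2 occur. Thus $A$ is bounded and defined over $\Gamma'$.

*Step 4: the matrix $B$.* Enlarge $F$ so that $\Phi$ is defined over it. Let $w$ be a generic vertical edge from $x$. Write $\theta_A$ for (2) computed from $A$. By (4),

$$B(w)\,\theta_A(\zeta)=\theta_A(\zeta')\,B(w)\qquad\text{whenever }D_w\zeta=0. \tag{8}$$

Use cycles of length at most $n+d+r_2b$. Those with $D_w\zeta=0$ give a subspace of codimension at most $r_2$ in $\mathfrak a_1^{n+d+r_2b}(x)$. For each nonzero $\eta\in\mathfrak a_1^{n+d}(x)$, this subspace meets the span of $\eta,c_1\eta,\dots,c_1^{r_2}\eta$ nontrivially. So it spans $\mathfrak g(x)$ over $K$.

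By Schur's lemma, (8) determines $B(w)$ up to a scalar. Cycles of at most $n+r_2+1$ paths suffice, since any linear relation in a space of dimension $n+r_2$ is a sum of relations with that many terms. After one entry is normalized to 1, the matrix $B$ is therefore bounded and defined over $\Gamma'$.

The resulting pair is the adjoint pair up to a scalar factor. Conditions (E1)–(E3) are unaffected by finite extensions of $K$, so it is essential over $\Gamma'$. The last claim holds because (7) and (8) use only the system and the matrices of horizontal loops. ∎

## 4 Implementation

### 4.1 Verification that a pair is essential

For curves and matrices of given degree, (E1)–(E3) are first-order conditions on the coefficients. To show this we reduce them to paths of known length. Recall that dimension, irreducibility, and validity at a generic point are first-order properties in algebraic families.

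*Condition (E1).* It suffices to test $m=2\ell_0+1$. Indeed, choose $o'$ generic over $F(o)$, and take a loop at $o$ that is generic in its component over $F(o,o')$. By (A3), each of its vertices can be reached from $o'$ by a path of length $\ell_0$. Use one fixed path for the vertex $o$.

The matrix of the loop is then conjugate, by a fixed matrix, to a product of matrices of loops of length $2\ell_0+1$ at $o'$, one for each edge. If the latter span a finite-dimensional space, so do such products. The remaining loops follow by continuity. For $m=2\ell_0+1$, the condition says that the poles in $k$ of finitely many explicit rational functions do not move with the loop.

*Condition (E2).* By Lemma 1(d), $K\mathfrak a_i=K\mathfrak a_i^{n+N^2}$. This space is spanned by cycles of at most $n+1$ paths. By continuity, the paths may range over any dense open set on which the matrices are regular and invertible. Equality of the two spans and simplicity are tested at a generic $k$.

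*Condition (E3).* By Lemma 1(d) and the remark after Lemma 3, it is equivalent to $\dim_{\mathbb C}\mathfrak a_i^{n+d+1}>d$.

### 4.2 Computation of the Lax pairs

The algorithm carries out the following steps.

1. Compute $\ell_0$ and the bound of Proposition 7.
2. For each $N\le d_0$, write down a curve and two $N\times N$ matrices within that bound, with undetermined coefficients.
3. Require that the curve is irreducible, that the matrices are invertible and satisfy (1), and that (E1)–(E3) hold with $d\le d_0$. Eliminate quantifiers to obtain a constructible set $\mathcal S$ of coefficients.
4. If $\mathcal S$ is empty, return the empty list.
5. Otherwise, for $h=1,2,\dots$, test whether $\mathcal S$ contains at most $\min(r_1,r_2)$ points such that every point of $\mathcal S$ is equivalent to one of them. Allow only covering curves and bases described by at most $h$ polynomials of degree at most $h$ in at most $h$ variables.
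6. At the first success, compute such points and return their adjoint pairs.

*Proof of Theorem 1.* Every point of $\mathcal S$ is an essential pair with $d\le d_0$. By Proposition 7, every class of such pairs meets $\mathcal S$. Each test in Step 5 is a first-order sentence, hence decidable.

Theorem 2, whose proof below uses only Section 3, provides at most $\min(r_1,r_2)$ representatives. The points equivalent to them within the bound $h$ form an increasing sequence of constructible sets with union $\mathcal S$. Since $\mathbb C$ is uncountable, one of these sets equals $\mathcal S$. So Step 5 terminates. The points in Step 6 can be computed over the algebraic closure of the field of coefficients. ∎

The returned matrices are rational and satisfy the Lax equation exactly. No square or cube roots of the fields occur.

## 5 Results

### 5.1 The number of Lax pairs

*Proof of Theorem 2.* Take pairwise inequivalent essential pairs, labelled $j=1,\dots,t$. Symbols without a label now denote joint objects, built from the tuples $T=(T^{(j)})$ and $\theta=(\theta^{(j)})$. Thus $\mathfrak a_2^m(x)\subset\bigoplus_j\mathfrak g^{(j)}(x)$. Lemma 1(a), Lemma 1(c), and Lemma 2 hold for these objects, with the same proofs.

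*The pairs can be separated.* Let $P_j$ be the kernel of the surjection $\pi_j:\mathcal A_2\to\mathcal A_2^{(j)}$. We claim that $\pi_j(P_l)\ne0$ for $l\ne j$. Otherwise there is a surjection $\varphi:\mathcal A_2^{(l)}\to\mathcal A_2^{(j)}$ that matches the matrices of vertical loops.

Suppose $\ker\varphi\ne0$. A nonzero ideal spans the full matrix algebra over $K^{(l)}$. So Razmyslov's polynomial provides a nonzero scalar $\varepsilon\in\ker\varphi$, which must be nonconstant. Choose $a$ with $\varphi(a)=c_2^{(j)}$. By the Cayley–Hamilton theorem, $a$ is algebraic over $\mathbb C(\varepsilon)$. Hence $G(a,\varepsilon)=0$ for a nonzero complex polynomial $G$. After division by a power of $\varepsilon$, we may assume $G(\cdot,0)\ne0$. Applying $\varphi$ gives $G(c_2^{(j)},0)=0$, which is impossible.

So $\varphi$ is an isomorphism. It identifies the centres, and hence the two fields $K_0$. By Lemma 3(a) and the Skolem–Noether theorem, it is induced by a change of basis. Proposition 7 then makes the two pairs equivalent. This contradiction proves the claim.

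The product $\prod_{l\ne j}P_l$ is supported on the $j$-th factor. It is nonzero, because each $\pi_j(P_l)$ spans the full matrix algebra. Applying it to $\mathfrak a_2$ shows that

$$\mathcal U^{(j)}(x)=\mathfrak a_2(x)\cap\mathfrak g^{(j)}(x)$$

is nonzero. This space is invariant under vertical loops. Fix $m$ so large that every $U^{(j)}(x)=\mathfrak a_2^m(x)\cap\mathfrak g^{(j)}(x)$ is nonzero.

*The total growth is at most $r_1$.* Take a generic forward horizontal path with vertices $x^0,x^1,\dots$, and let $\gamma^s$ be its first $s$ steps. Put $U_s^{(j)}=T(\gamma^s)^{-1}U^{(j)}(x^s)$. The spaces $T(\gamma^s)^{-1}\mathfrak a_2^m(x^s)$ all have the same dimension. By Lemma 2, consecutive ones intersect in codimension at most $r_1$. Therefore

$$\sum_{j=1}^t\dim\big(U_0^{(j)}+\dots+U_\ell^{(j)}\big)\le\dim\mathfrak a_2^m+r_1\ell\qquad\text{for all }\ell. \tag{9}$$

*Each pair contributes at least 1.* Drop the label $j$ and suppose that $U_{\ell+1}\subset U_0+\dots+U_\ell$. Put $W_s=U_s+\dots+U_{s+\ell}$. Segments of equal length of a generic path are conjugate. So the $W_s$ have equal dimension and $W_{s+1}\subset W_s$. Hence they all coincide.

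Transport them to $x^\ell$. There $W_0$ depends only on the preceding edges, and $W_\ell$ only on the following ones. Two generic continuations from $x^\ell$ admit a common generic past. So this space depends only on the vertex, and we may call it $W(x^\ell)$.

Since $W_0=W_1$, every horizontal edge from $x$ to $x'$ carries $W(x)$ to $W(x')$. Thus $W(o)$ is a nonzero finite-dimensional $\mathcal A_1$-module. This is impossible, because $\mathcal A_1$ contains the nonconstant scalar $c_1$.

Each term on the left of (9) is therefore at least $\ell$. It follows that $t\le r_1$, and by symmetry $t\le r_2$.

Finally, take $r$ uncoupled copies of Example 1. Then $r_1=r_2=r$, and each copy supplies an essential pair. These are inequivalent, because their loop traces depend on different fields. ∎

In particular, a scalar multi-affine equation has at most one essential Lax pair. For any system, once $\min(r_1,r_2)$ inequivalent pairs have been found, the list is complete for all sizes.

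### 5.2 Hietarinta systems

Here the field is $\mathbf x=(x,y,z)$. The four matrices $\mathcal L$ in [4, Section 5.2.2] can be written, up to scalar factors, in terms of three row vectors:

$$L=\begin{bmatrix}\alpha\mathbf b+\beta\mathbf c+(k-p)\mathbf g\\ \mathbf b\\ \mathbf c\end{bmatrix}. \tag{10}$$

| Name | Edge equation | $\mathbf b$ | $\mathbf c$ | $\alpha$ | $\beta$ | $\mathbf g$ |
|---|---|---|---|---|---|---|
| A-2 | $y_1=x_1z-x$ | $(0,1,-x_1)$ | $(1,0,-z_1)$ | $p/x$ | $y/x$ | $(0,1,0)/x$ |
| B-2 | $y_1=xx_1-z$ | $(1,0,-z_1)$ | $(0,1,-x_1)$ | $\delta+x$ | $-\delta x-y$ | $(0,0,1)$ |
| C-3 | $y_1z=x_1-x$ | $(x_1,-z_1,0)$ | $(1,0,-z_1)$ | $-p/y$ | $(\delta_1+\delta_2x+px)/y$ | $z_1(0,1,-x)/y$ |
| C-4 | $y_1z=x_1-x$ | $(x_1,-z_1,0)$ | $(1,0,-z_1)$ | $(x-p)/y$ | $(\delta_1+px)/y$ | $z_1(0,1,-x)/y$ |

Replacing $1\to2$ and $p\to q$ gives $M$ and the vertical edge equation. The face equation says that $(z_{12},x_{12},1)^{\mathsf T}$ is proportional to $L|_{k=q}\,(z_2,x_2,1)^{\mathsf T}$. For C-4, the sign of $\delta_1$ is the one used in the Lax matrix of [4]. Equation (1) holds by [4, 11].

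*Proof of Theorem 3.*

*The assumptions hold.* Given $\mathbf x$, the free components of an edge are $x_1,z_1$. Given $\mathbf x_1$, they are $x,y$. So (A1) holds with $r_1=r_2=2$. After two steps, $x_{11}$ and $z_{11}$ are free and $y_{11}$ depends on the free value $z_1$. This gives (A3).

For (A2), the shifted edge equations give $x_{12},y_{12}$, and the face equation gives $z_{12}$. In the reverse direction, the edge equations give $x,z$, and the face equation gives $y$. Inverting $L|_{k=q}$ gives $x_2,z_2$ from $\mathbf x,\mathbf x_1,\mathbf x_{12}$, and the edge equation gives $y_2$. The last corner is symmetric.

*The pair is essential.* Put $v=(z_1,x_1,1)^{\mathsf T}$ and $\omega=(1,-\alpha,-\beta)$. In all four cases $\mathbf bv=\mathbf cv=0$ and $\mathbf gv\ne0$, and the map $(x,y)\mapsto(\alpha,\beta)$ is dominant. The determinant of $L$ is $k-p$ times a nonzero function of the fields, so (E1) holds. At $k=p$, the right and left kernels of $L$ are spanned by $v$ and $\omega$.

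Vary one forward edge with $\mathbf x_1$ fixed. Then $\theta$ has a simple pole at $k=p$ with residue

$$\frac{v\,(d\alpha\,\mathbf b+d\beta\,\mathbf c)}{\mathbf gv}.$$

As $v$, $d\alpha$, and $d\beta$ vary, these matrices span $\mathfrak{sl}_3$. The condition $\partial\zeta=0$ imposes at most three linear constraints. So the residues of cycles of length one form a space of dimension at least 5, and $\dim_KK\mathfrak a_1\ge5$.

A proper subalgebra of $\mathfrak{sl}_3$ of dimension at least 5 is reducible, and it preserves at most one line and at most one plane. If $K\mathfrak a_1$ were proper, Lemma 1(a) would therefore give a rational family of lines or planes with $LS(\mathbf x)=S(\mathbf x_1)$.

Let $S_0(\mathbf x)$ be its limit at $k=p$. For a generic edge, $v\notin S_0(\mathbf x)$. Hence $S_0(\mathbf x_1)=L|_{k=p}\,S_0(\mathbf x)\subset\ker\omega$. But $\omega$ is generic when $\mathbf x_1$ is fixed, a contradiction. So $K\mathfrak a_1=\mathfrak{sl}_3(K)$.

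The Killing form of $\mathfrak{sl}_3$ does not vanish on a subspace of dimension 5. So some Killing product of cycles has a double pole at $p$. Hence $K_1\ne\mathbb C$, and $\mathfrak a_1$ is infinite-dimensional. The same arguments apply to $M$.

*There is no other pair.* Suppose there is an inequivalent essential pair, and apply Section 5.1 to the two pairs. Let $\mathcal U$ and $U$ belong to (10).

The elements of $\mathfrak a_2(\mathbf x)$ for (10) are regular at $k=p$. This space is defined over the field generated by $q$, the $\delta$'s, and $\mathbf x$, over which $p$ is transcendental. Its values at $k=p$ therefore span $\mathfrak{sl}_3$.

Let $a$ be the lowest order at $k=p$ of an element of $\mathcal U(\mathbf x)$. Since $\mathcal U$ is invariant under $\operatorname{ad}\mathfrak a_2$, the coefficients of $(k-p)^a$ form a nonzero ideal of $\mathfrak{sl}_3$, hence all of it. Choose $m$ so large that $U(\mathbf x)$ realizes all these coefficients.

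Put $\rho_s=\rho(\gamma^s)$. Its determinant has order $s$ at $k=p$. For consecutive edges $e,e'$,

$$\omega(e)\,v(e')=z_{11}-\alpha x_{11}-\beta\ne0.$$

So for $s\ge1$ the adjugate of $\rho_s$ has rank 1 at $k=p$, and $\rho_s$ has rank 2 there. The elements of

$$U_s=\frac{\operatorname{adj}(\rho_s)\,U(\mathbf x^s)\,\rho_s}{\det\rho_s}$$

have order at least $a-s$, and their coefficients of order $a-s$ form a space of dimension 2. All earlier spaces have higher order. Therefore $\dim(U_0+\dots+U_\ell)\ge2\ell$.

The second pair contributes at least $\ell$ to (9). This gives $3\ell\le\dim\mathfrak a_2^m+2\ell$ for all $\ell$, a contradiction.

Thus every essential pair has $d=8$, which requires $N\ge3$. ∎

## 6 Conclusion

Essential Lax pairs can be computed from a system of PΔEs alone. The linearized system bounds both the spectral curve and the dependence on the fields, so consistency around the cube is not needed. For the Hietarinta systems A-2, B-2, C-3, and C-4 with generic lattice parameters, the pairs obtained from the cube in [4] are unique and of minimal size.

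The algorithm has not been implemented, and its general bounds are far too large for practical use. It requires $d_0$ as input. Theorem 2 shows that each system has a largest $d$, but we have no computable bound for it. Pairs with non-simple holonomy or moving singularities are not covered, nor are systems that violate (A2), such as the lattice NLS system in [4]. Finally, an essential pair may encode only part of a system, as the uncoupled copies of $H_1$ show.

## References

1. V. E. Adler, A. I. Bobenko, Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Comm. Math. Phys.* 233 (2003) 513–543.
2. A. I. Bobenko, Yu. B. Suris, Integrable systems on quad-graphs, *Int. Math. Res. Not.* (2002) 573–611.
3. T. J. Bridgman, W. Hereman, Lax pairs for edge-constrained Boussinesq systems of partial difference equations, arXiv:1909.10738.
4. T. Bridgman, W. Hereman, G. R. W. Quispel, P. H. van der Kamp, Symbolic computation of Lax pairs of partial difference equations using consistency around the cube, *Found. Comput. Math.* 13 (2013) 517–544, arXiv:1308.5473.
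5. M. Burger, S. Mozes, R. J. Zimmer, Linear representations and arithmeticity of lattices in products of trees, in *Essays in Geometric Group Theory*, Ramanujan Math. Soc., 2009.
6. S. Butler, M. Hay, Simple identification of fake Lax pairs, arXiv:1311.2406.
7. X. Fisenko, S. Konstantinou-Rizos, P. Xenitidis, A discrete Darboux–Lax scheme for integrable difference equations, arXiv:2109.10372.
8. I. T. Habibullin, A. R. Khakimova, M. N. Poptsova, On a method for constructing the Lax pairs for nonlinear integrable equations, arXiv:1506.02563.
9. M. Hay, A completeness study on a class of discrete, 'two by two' Lax pairs, arXiv:0806.3940.
10. J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, *Theoret. Comput. Sci.* 24 (1983) 239–277.
11. J. Hietarinta, Boussinesq-like multi-component lattice equations and multi-dimensional consistency, *J. Phys. A* 44 (2011) 165204.
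12. J. Hietarinta, C. Viallet, Weak Lax pairs for lattice equations, arXiv:1105.3329.
13. S. Igonin, The gauge action on semi-discrete Lax representations, its invariants, and Lax–Miura type constructions, arXiv:2604.20830.
14. P. D. Lax, Integrals of nonlinear equations of evolution and solitary waves, *Comm. Pure Appl. Math.* 21 (1968) 467–490.
15. M. Marvan, On zero-curvature representations of partial differential equations, in *Differential Geometry and Its Applications*, Silesian Univ., Opava, 1993.
16. F. W. Nijhoff, Lax pair for the Adler (lattice Krichever–Novikov) system, *Phys. Lett. A* 297 (2002) 49–58.
17. L. H. Rowen, *Polynomial Identities in Ring Theory*, Academic Press, 1980, Section 1.4.
18. S. Yu. Sakovich, On zero-curvature representations of evolution equations, *J. Phys. A* 28 (1995) 2861–2869.
19. A. Seidenberg, Constructions in algebra, *Trans. Amer. Math. Soc.* 197 (1974) 273–313.
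20. H. D. Wahlquist, F. B. Estabrook, Prolongation structures of nonlinear evolution equations, *J. Math. Phys.* 16 (1975) 1–7.
21. D.-J. Zhang, S.-L. Zhao, F. W. Nijhoff, Direct linearization of extended lattice BSQ systems, *Stud. Appl. Math.* 129 (2012) 220–248.
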